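\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Haas--Mallein formula\\ for a time-changed subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connection with the convex hull of a Brownian motion reflected in a disk, Haas and Mallein computed the Laplace transform of a subordinator time-changed by the inverse of its integral. Their method is to derive and solve a partial differential equation. We give a one-page proof of their theorem, in its full generality. It rests on a single change of variables, which identifies a weighted occupation measure of the area under the subordinator as a mixture of exponential laws.

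As a complement, we give a short derivation of the large time behavior of this Laplace transform, which does not need their non-lattice assumption.
\end{abstract}

\section{Introduction and main results}

\subsection{On the typical fragment of an inhomogeneous fragmentation}

Let a Brownian particle move in the unit disk, with reflection at the boundary. The boundary points it has visited cut the circle into smaller and smaller arcs, and the convex hull of its path gradually fills the disk. De Bruyne, B\'enichou, Majumdar and Schehr \cite{DBBM22} predicted that the mean perimeter of this hull at time $t$ differs from $2\pi$ by a quantity of order $t^{1/4}e^{-2\sqrt t}$. Haas and Mallein \cite{HM} modelled the arcs by a fragmentation process $(F_i(t),i\geq1)$ in which the splitting rate of a mass $m$ is a multiple of $1/|\log m|$. The moments of this process take the form
\[
  \E\Big[\sum_{i\geq1}F_i(t)^{q+1}\Big]=\E\big[e^{-q\xi_{\rho(t)}}\big],
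\]
where $\xi$ is a subordinator and $\rho$ is the inverse of its integral. The perimeter corresponds to $q=2$. The main theorem of \cite{HM} is an exact formula for the right-hand side, and the purpose of this note is to prove it by a direct computation.

\subsection{Main results}

Let $\xi$ be a subordinator started from $0$, possibly killed, with Laplace exponent
\[
  \phi(q)=-\log\E\big[e^{-q\xi_1}\big]=\kappa+cq+\int_0^\infty(1-e^{-qx})\,\Pi(\dd x),\qquad q>0.
\]
Here $\kappa,c\geq0$, and the measure $\Pi$ on $(0,\infty)$ integrates $1\wedge x$. From its death time on, $\xi$ equals $+\infty$, and $e^{-\infty}=0$. We exclude only the case $\phi\equiv0$, so that $\phi$ is smooth, positive and non-decreasing on $(0,\infty)$. The functions
\[
  \Phi(q):=\int_0^q\phi(s)\,\dd s\qquad\text{and}\qquad\Psi:=\Phi^{-1}
\]
are then increasing bijections of $[0,\infty)$, smooth on $(0,\infty)$. The area under $\xi$ and its inverse are
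\[
  A_u:=\int_0^u\xi_r\,\dd r\qquad\text{and}\qquad\rho(t):=\inf\{u\geq0:A_u>t\},\qquad u,t\geq0.
\]
Each $\rho(t)$ is a stopping time for the usual filtration of $\xi$. It is almost surely finite, because $\xi$ is eventually positive.

\begin{theorem}[{\cite[Theorem 1.2]{HM}}]
\label{thm:main}
There is a subordinator whose Laplace exponent is $\Psi$. If $L$ denotes its L\'evy measure, then for every $q>0$ and every $t\geq0$,
\begin{equation}
\label{eq:main}
  \E\big[e^{-q\xi_{\rho(t)}}\big]=\phi(q)\int_0^\infty e^{-\Phi(q)x-\frac tx}\,xL(\dd x).
\end{equation}
\end{theorem}

The idea is to read $e^{-t/x}$ as the tail of an exponential variable with mean $x$. Both sides of \eqref{eq:main} are then tails of measures, and the Laplace transforms of these two measures turn out to be the same integral written in two different variables.

\begin{remark}
Our definition of $\rho$ is that of \cite[Section 2]{HM}, where the theorem is proved. The introduction of \cite{HM} has $A_u\geq t$ in place of $A_u>t$. This makes no difference for $t>0$, since $A_u\geq t>0$ forces $\xi_u>0$, hence $A_v>t$ for all $v>u$. At $t=0$, the strict inequality is needed for \eqref{eq:main} to hold when $\xi$ is a compound Poisson process.
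\end{remark}

Haas and Mallein deduce from \eqref{eq:main} an equivalent for large $t$ \cite[Theorem 1.5]{HM}. Besides regular variation, they assume a strong non-lattice condition, called $(\mathbf H_{\mathrm{tech}})$, whose necessity they question. This second result also has a short proof, in which the condition plays no role.

\begin{theorem}
\label{thm:asymp}
Suppose that $\phi$ varies regularly at $0$ with index $\gamma\in(0,1]$, and set $\alpha=1+\gamma$. For every $q>0$,
\[
  \E\big[e^{-q\xi_{\rho(t)}}\big]\underset{t\to\infty}{\sim}
  \frac{\sqrt\pi\,\phi(q)\,\Phi(q)^{\frac1{2\alpha}-\frac34}}{\alpha\,\Gamma(1-1/\alpha)}\;
  t^{1/4}\,\Psi(t^{-1/2})\,e^{-2\sqrt{\Phi(q)t}}.
\]
\end{theorem}

\subsection{Related results on subordinators and inverse Laplace exponents}

The only earlier proof of \eqref{eq:main} that we know is that of Haas and Mallein. Our numbering and comparisons refer to the arXiv version of \cite{HM}; we have not consulted the text of the journal version. Three ingredients of our argument are already present there: the measure $U$ below (their Lemma 2.2), the use of the strong Markov property at $\rho(t)$ (proof of their Lemma 2.8), and a Laplace transform in the variable $t$ (their Lemma 2.9). None of these lemmas is assumed here.

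The first assertion of Theorem~\ref{thm:main} is classical. It is usually obtained from the first passage times of a spectrally negative L\'evy process, see \cite[Theorem VII.1]{BLevy} and \cite{BRY}. For completeness we prove it by an induction on derivatives. That argument is also known: inductions of this kind appear in the work of Lorch and Szego \cite{LS63}, and the same analytic route to the statement is taken by Khor and Li \cite[Section 2]{KL26}, following \cite{Li26}. Formula \eqref{eq:joint} below is a case of the standard exponential formula for subordinators.

The proof of Theorem~\ref{thm:asymp} follows the usual Fourier approach to local limit theorems. It starts from Kendall's identity, which is used for instance in \cite{BKKK} to describe first passage subordinators explicitly.

\paragraph{Organization of the paper.} Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:asymp} deals only with Theorem~\ref{thm:asymp}. In Section~\ref{sec:comparison} we compare both arguments with the original ones.

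\section{The area under the subordinator and the Laplace transform of \texorpdfstring{$\xi_\rho$}{xi(rho)}}
\label{sec:main}

We first construct $L$, and then prove \eqref{eq:main}. A smooth function $g$ on $(0,\infty)$ is called \emph{completely monotone} if $(-1)^ng^{(n)}\geq0$ for all $n\geq0$. By Bernstein's theorem \cite[Theorem 1.4]{SSV}, these functions are exactly the finite-valued Laplace transforms of measures on $[0,\infty)$, and the measure is determined by its transform.

\subsection{Construction of the measure \texorpdfstring{$L$}{L}}

The function $1/\phi(q)=\int_0^\infty\E[e^{-q\xi_u}]\,\dd u$ is completely monotone. Hence, if $g$ is completely monotone, so is $-g'/\phi$ by Leibniz's rule. Moreover,
\[
  \Psi'=(1/\phi)\circ\Psi\qquad\text{and}\qquad-(g\circ\Psi)'=(-g'/\phi)\circ\Psi.
\]
By induction, each $(-1)^n\Psi^{(n+1)}$ has the form $g\circ\Psi$ with $g$ completely monotone, and is therefore non-negative. So there is a measure $U$ on $[0,\infty)$ such that
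\begin{equation}
\label{eq:U}
  \Psi'(p)=\int_{[0,\infty)}e^{-px}\,U(\dd x),\qquad p>0.
\end{equation}
Set $L(\dd x):=x^{-1}U(\dd x)$ on $(0,\infty)$. Integrating \eqref{eq:U} from $0$ gives
\[
  \Psi(p)=U(\{0\})\,p+\int_0^\infty(1-e^{-px})\,L(\dd x),
\]
and $L$ integrates $1\wedge x$ because $\Psi(1)<\infty$. This is the L\'evy--Khintchine formula of a subordinator with L\'evy measure $L$, which proves the first assertion of the theorem.

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $q>0$ and define a measure $\mu$ on $[0,\infty)$, of total mass $1/\phi(q)$, by
\[
  \mu(B):=\E\Big[\int_0^\infty e^{-q\xi_u}\mathbf 1_{\{A_u\in B\}}\,\dd u\Big].
\]
The set $\{u:A_u>t\}$ is a half-line with endpoint $\rho(t)$. The strong Markov property at that time gives, for all $t\geq0$,
\begin{equation}
\label{eq:tail}
  \mu\big((t,\infty)\big)=\E\Big[\int_{\rho(t)}^\infty e^{-q\xi_u}\,\dd u\Big]=\frac{\E[e^{-q\xi_{\rho(t)}}]}{\phi(q)}.
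\end{equation}

We identify $\mu$ through its Laplace transform. For $\lambda,u>0$,
\begin{equation}
\label{eq:joint}
  \E\big[e^{-q\xi_u-\lambda A_u}\big]=\exp\Big(-\int_0^u\phi(q+\lambda r)\,\dd r\Big)
  =\exp\Big(-\frac{\Phi(q+\lambda u)-\Phi(q)}{\lambda}\Big).
\end{equation}
Indeed, let $h=u/n$ and replace $A_u$ by the Riemann sum $h\sum_{k=1}^n\xi_{kh}$. Among the $n$ independent increments of $\xi$ along this grid, the $j$th from the end then has weight $q+\lambda jh$. So the expectation becomes $\exp(-h\sum_{j=1}^n\phi(q+\lambda jh))$, survival up to time $u$ accounting for the factor $e^{-\kappa u}$. Letting $n\to\infty$ gives \eqref{eq:joint} by bounded convergence.

Now integrate \eqref{eq:joint} over $u$, and take the exponent $y=(\Phi(q+\lambda u)-\Phi(q))/\lambda$ as the new variable. Since $q+\lambda u=\Psi(\Phi(q)+\lambda y)$, we have $\dd u=\Psi'(\Phi(q)+\lambda y)\,\dd y$. By Tonelli's theorem and \eqref{eq:U},
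\begin{equation}
\label{eq:key}
\begin{split}
  \int_{[0,\infty)}e^{-\lambda a}\,\mu(\dd a)
  &=\int_0^\infty \Psi'\big(\Phi(q)+\lambda y\big)\,e^{-y}\,\dd y\\
  &=\int_0^\infty\!\!\int_{[0,\infty)}e^{-\lambda xy}\;e^{-\Phi(q)x}U(\dd x)\;e^{-y}\,\dd y.
\end{split}
\end{equation}
As this holds for all $\lambda>0$, the measure $\mu$ is the image of $e^{-\Phi(q)x}U(\dd x)\otimes e^{-y}\dd y$ under the map $(x,y)\mapsto xy$. For any $t\geq0$, the condition $xy>t$ means that $x>0$ and $y>t/x$. Therefore
\[
  \mu\big((t,\infty)\big)=\int_{(0,\infty)}e^{-\Phi(q)x}\,e^{-t/x}\,xL(\dd x).
\]
Together with \eqref{eq:tail}, this is \eqref{eq:main}. \qed

\begin{remark}
By \eqref{eq:tail}, $\phi(q)\mu$ is the law of the time at which $\xi_\rho$ first passes an independent exponential level of parameter $q$. The proof shows that this time is distributed as the product of two independent variables: a standard exponential one, and one with law $\phi(q)e^{-\Phi(q)x}U(\dd x)$.
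\end{remark}

\section{Asymptotics of the Laplace transform}
\label{sec:asymp}

We now work under the assumption of Theorem~\ref{thm:asymp}, which implies $\kappa=0$. We fix $q>0$ and write $p=\Phi(q)$. The plan is to turn \eqref{eq:main} into a Fourier integral and to apply dominated convergence. Complex powers are taken with their principal value.

The functions $\phi$ and $\Phi$ extend to $\{\Re z\geq0\}$ by their integral formulas, with
\[
  \Phi(z)=\frac c2z^2+\int_0^\infty(e^{-zx}-1+zx)\,\frac{\Pi(\dd x)}x.
\]
Thus there is a centered, non-zero, spectrally negative L\'evy process $X$ with $\E[e^{zX_x}]=e^{x\Phi(z)}$. We use two classical facts \cite[Theorem VII.1 and Corollary VII.3]{BLevy}. The passage times $\sigma_y=\inf\{x:X_x>y\}$ form a subordinator with Laplace exponent $\Psi$, and they satisfy Kendall's identity
\begin{equation}
\label{eq:kendall}
  \P(X_x\in\dd y)\,\dd x=\frac xy\,\P(\sigma_y\in\dd x)\,\dd y\qquad\text{on }(0,\infty)^2.
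\end{equation}
We also use the integral representation and the asymptotics of the Bessel function $K_1$, see \cite[3.471.9]{GR} and \cite[9.7.2]{AS}. They give, as $t\to\infty$ and uniformly in $\Re w\geq p$,
\begin{equation}
\label{eq:bessel}
  G_t(w):=\int_0^\infty e^{-wx-\frac tx}\,\dd x=2\sqrt{t/w}\,K_1\big(2\sqrt{tw}\big)
  =(1+o(1))\sqrt\pi\,t^{1/4}w^{-3/4}e^{-2\sqrt{tw}}.
\end{equation}

\subsection{Preliminaries: the function \texorpdfstring{$\Phi$}{Phi} on the imaginary axis}

For $\theta\in\R$, set $w(\theta)=p-\Phi(i\theta)$ and $R(\theta)=\Re\sqrt{w(\theta)}-\sqrt p$. Note that $\Re w(\theta)\geq p$.

\begin{lemma}
\label{lem:axis}
\begin{enumerate}
\item[\emph{(i)}] For every $v\in\R$, we have $\Phi(i\epsilon v)/\Phi(\epsilon)\to(iv)^\alpha$ as $\epsilon\downarrow0$.
\item[\emph{(ii)}] There is $\eta>0$ such that $R(\theta)\geq\eta\,\Phi(|\theta|)$ for $|\theta|\leq1$, and $R(\theta)\geq\eta\sqrt{|\theta|}$ for $|\theta|\geq1$.
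\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variable $\epsilon\,\xi_{1/\phi(\epsilon)}$ has Laplace exponent $\phi(\epsilon s)/\phi(\epsilon)$, which tends to $s^\gamma$. So it converges in law, and the characteristic exponents converge locally uniformly \cite[Lemma 7.7]{Sato}. In particular, $\phi(i\epsilon s)/\phi(\epsilon)\to(is)^\gamma$ uniformly in $s\in[0,1]$. Integrating these two limits over $s\in[0,1]$ gives
\[
  \Phi(\epsilon)\sim\epsilon\phi(\epsilon)/\alpha\qquad\text{and}\qquad\Phi(i\epsilon)\sim i^\alpha\epsilon\phi(\epsilon)/\alpha.
\]
The claim follows for $v>0$ by regular variation, and for $v<0$ by conjugation.

(ii) The function $R$ is even and continuous. By (i), as $\theta\downarrow0$,
\[
  \frac{R(\theta)}{\Phi(\theta)}\longrightarrow-\frac{\cos(\pi\alpha/2)}{2\sqrt p}>0.
\]
It remains to check that $R>0$ on $(0,\infty)$ and that $\liminf_{\theta\to\infty}R(\theta)/\sqrt\theta>0$. Since $2(\Re\sqrt w)^2=|w|+\Re w$, it suffices that $|\Phi(i\theta)|/\theta$ be positive on $(0,\infty)$, with a positive lower limit at infinity. This is clear if $\Pi=0$, as then $c>0$. Otherwise it follows from the formula
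\[
  \frac{\Im\Phi(i\theta)}\theta=\int_0^\infty\Big(1-\frac{\sin\theta x}{\theta x}\Big)\,\Pi(\dd x)
\]
and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymp}}

For $t>0$, let $k(x)=e^{-px-t/x}$, extended continuously by $k(0)=0$. The finite measure $m(B)=\int_0^\infty k(x)\P(X_x\in B)\,\dd x$ on $\R$ has Fourier transform $\theta\mapsto G_t(w(\theta))$. For large $t$ this function is integrable, by \eqref{eq:bessel} and Lemma~\ref{lem:axis}(ii). Hence $m$ has a continuous density $f$.

For $y>0$, the measure $\frac xy\P(\sigma_y\in\dd x)$ has Laplace transform $\Psi'e^{-y\Psi}$, so it is the convolution of $U$ with the law of $\sigma_y$. By \eqref{eq:kendall},
\[
  f(y)=\E\Big[\int_{[0,\infty)}k(x+\sigma_y)\,U(\dd x)\Big]\qquad\text{for almost every }y>0.
\]
Let $y\downarrow0$. Since $\sigma_y\to0$ and $k(x+\sigma_y)\leq e^{-px}$, we find $f(0)=\int k\,\dd U$. Theorem~\ref{thm:main} and Fourier inversion then give
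\[
  \E\big[e^{-q\xi_{\rho(t)}}\big]=\phi(q)f(0)=\frac{\phi(q)}{2\pi}\int_\R G_t(w(\theta))\,\dd\theta.
\]
Set $\epsilon=\Psi(t^{-1/2})$, so that $\sqrt t=1/\Phi(\epsilon)$, and substitute $\theta=\epsilon v$. By \eqref{eq:bessel},
\[
  \frac{\E[e^{-q\xi_{\rho(t)}}]}{\sqrt\pi\,\phi(q)\,t^{1/4}\,\epsilon\,e^{-2\sqrt{pt}}}
  =\frac1{2\pi}\int_\R\frac{1+o(1)}{w(\epsilon v)^{3/4}}\,
  \exp\Big(-2\,\frac{\sqrt{w(\epsilon v)}-\sqrt p}{\Phi(\epsilon)}\Big)\,\dd v,
\]
where the $o(1)$ is uniform in $v$. By Lemma~\ref{lem:axis}(i), the integrand tends to $p^{-3/4}e^{(iv)^\alpha/\sqrt p}$.

For large $t$, the modulus of the integrand is at most $2p^{-3/4}e^{-2R(\epsilon v)/\Phi(\epsilon)}$, with $R\geq0$. When $|v|\geq1$, convexity gives $\Phi(\epsilon|v|)\geq|v|\Phi(\epsilon)$. Moreover $\sqrt\epsilon\geq\Phi(\epsilon)$ for small $\epsilon$. Both cases of Lemma~\ref{lem:axis}(ii) therefore yield $R(\epsilon v)/\Phi(\epsilon)\geq\eta\sqrt{|v|}$ for $|v|\geq1$, and dominated convergence applies.

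Finally, $\int_0^\infty e^{-av^\alpha}\dd v=\Gamma(1+1/\alpha)a^{-1/\alpha}$ when $\Re a>0$. Taking $a=e^{i\pi(\alpha/2-1)}/\sqrt p$, we get
\[
  \frac1{2\pi}\int_\R e^{(iv)^\alpha/\sqrt p}\,\dd v
  =\frac{\Gamma(1+1/\alpha)\sin(\pi/\alpha)}\pi\,p^{\frac1{2\alpha}}
  =\frac{p^{\frac1{2\alpha}}}{\alpha\,\Gamma(1-1/\alpha)},
\]
which gives the announced constant. \qed

\section{Comparison with the original proofs}
\label{sec:comparison}

We close by listing the steps of \cite{HM} that are no longer needed.

\begin{description}
\item[The differential equations.] In Lemmas 2.5, 2.8 and 2.9 of \cite{HM}, the function $f(t,q)=\Psi'(q)\E[e^{-\Psi(q)\xi_{\rho(t)}}]$ is shown to be regular enough and to solve $\partial_q\partial_tf=f$. A Laplace transform turns this into an ordinary differential equation, which is then solved. The substitution leading to \eqref{eq:key} replaces all of this, and requires no regularity in $t$.

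\item[The initial condition.] To solve the equation one must compute $f(0,q)$. This involves the value of the drift of $\Psi$ and a separate treatment of compound Poisson processes. Here the drift is the atom $U(\{0\})$. It contributes only to $\mu(\{0\})$, so it disappears from every tail $\mu((t,\infty))$, including at $t=0$.

\item[Fluctuation theory.] The process $X$ does not enter our proof of Theorem~\ref{thm:main}. For the asymptotics, \cite{HM} relies on the local estimates of Doney and Rivero \cite{DR13} for the measure $L$, which are the source of $(\mathbf H_{\mathrm{tech}})$. In Section~\ref{sec:asymp} we integrate over the time parameter of $X$ before inverting the Fourier transform. A lower bound on $|\Phi(i\theta)|$ is then enough, and it holds even when the jumps of $X$ lie on a lattice.
\end{description}

\begin{thebibliography}{10}

\bibitem{AS}
{\sc Abramowitz, M., and Stegun, I.~A.}
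\newblock {\em Handbook of mathematical functions}.
\newblock National Bureau of Standards, Washington, 1964.

\bibitem{BLevy}
{\sc Bertoin, J.}
\newblock {\em L\'evy processes}.
\newblock Cambridge University Press, 1996.

\bibitem{BRY}
{\sc Bertoin, J., Roynette, B., and Yor, M.}
\newblock Some connections between (sub)critical branching mechanisms and Bernstein functions.
\newblock arXiv:math/0412322 (2004).

\bibitem{BKKK}
{\sc Burridge, J., Kuznetsov, A., Kwa\'snicki, M., and Kyprianou, A.~E.}
\newblock New families of subordinators with explicit transition probability semigroup.
\newblock arXiv:1402.1062 (2014).

\bibitem{DBBM22}
{\sc De~Bruyne, B., B\'enichou, O., Majumdar, S.~N., and Schehr, G.}
\newblock Statistics of the maximum and the convex hull of a Brownian motion in confined geometries.
\newblock {\em J. Phys. A 55}, 14 (2022).

\bibitem{DR13}
{\sc Doney, R., and Rivero, V.}
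\newblock Asymptotic behaviour of first passage time distributions for L\'evy processes.
\newblock {\em Probab. Theory Relat. Fields 157} (2013), 1--45. Erratum: {\em 164} (2016), 1079--1083.

\bibitem{GR}
{\sc Gradshteyn, I.~S., and Ryzhik, I.~M.}
\newblock {\em Table of integrals, series, and products}, 7th ed.
\newblock Academic Press, 2007.

\bibitem{HM}
{\sc Haas, B., and Mallein, B.}
\newblock Fragmentation processes and the convex hull of the Brownian motion in the disk.
\newblock {\em Ann. H. Lebesgue 8} (2025), 219--253. Preprint version: arXiv:2312.01952.

\bibitem{KL26}
{\sc Khor, C., and Li, C.-G.}
\newblock New Bernstein functions and subordination representations for time-nonlocal evolution equations.
\newblock arXiv:2610.25278 (2026).

\bibitem{Li26}
{\sc Li, C.-G.}
\newblock Space-time duality of diffusion via subordination: general theory and relativistic models.
\newblock arXiv:2606.04270 (2026).

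\bibitem{LS63}
{\sc Lorch, L., and Szego, P.}
\newblock Higher monotonicity properties of certain Sturm--Liouville functions.
\newblock {\em Acta Math. 109} (1963), 55--73.

\bibitem{Sato}
{\sc Sato, K.}
\newblock {\em L\'evy processes and infinitely divisible distributions}.
\newblock Cambridge University Press, 1999.

\bibitem{SSV}
{\sc Schilling, R.~L., Song, R., and Vondra\v{c}ek, Z.}
\newblock {\em Bernstein functions: theory and applications}, 2nd ed.
\newblock De Gruyter, 2012.

\end{thebibliography}

\end{document}
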